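\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\bP{{\mathbb P}}
\renewcommand\phi{\varphi}
\newcommand\Qbar{\overline{\Q}}
\newcommand\ord{\operatorname{ord}}
\newcommand\hhat{\hat{h}}
\newcommand{\crit}{\mathrm{crit}}

\begin{document}

\title[Dynamical Andr\'e-Oort for cubics: an elementary proof]{An elementary proof of the Dynamical Andr\'e-Oort Conjecture for cubic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A curve of cubic polynomials that contains infinitely many post-critically finite maps, or merely a sequence of distinct maps whose critical heights tend to zero, is defined by a critical orbit relation. We give a short, self-contained proof of this theorem of Ghioca-Ye and Favre-Gauthier. It uses no equidistribution theorem, no potential theory and no classification of invariant curves. Its tools are the product formula, Northcott's theorem and the Riemann-Hurwitz formula.
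\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the following theorem of Ghioca and Ye \cite{GY}, which was obtained independently by Favre and Gauthier \cite{FG}. The proof covers the full statement from \cite{GY}, including points of small height; this statement is Theorem~\ref{precise} below.

\begin{theorem}\label{DAO}
An irreducible subvariety of the moduli space of cubic polynomials is defined by critical orbit relations if and only if its post-critically finite points are Zariski dense in it.
\end{theorem}

Here a point is \emph{preperiodic} for a polynomial $f$ if its orbit under the iterates $f^n$ is finite, and $f$ is \emph{post-critically finite} (PCF) if all its critical points are preperiodic.

Theorem~\ref{DAO} belongs to the study of unlikely intersections in dynamics, which Baker and DeMarco \cite{BD11} began after the work of Masser and Zannier \cite{MZ} on torsion points in elliptic families. In \cite{BD13}, Baker and DeMarco proposed the Dynamical Andr\'e-Oort Conjecture, in which PCF maps play the role of CM points, and proved it for families of polynomials parametrized by the affine line. A general curve has several branches at infinity, and a critical point may escape along some of them but not along others. This difficulty was overcome for cubic polynomials in \cite{GY,FG}. Favre and Gauthier \cite{FGbook} then treated curves of polynomials of any degree, and Ji and Xie treated curves of rational maps \cite{JX} and, in a recent preprint, subvarieties of any dimension \cite{JX26}.

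Let $h$ be the absolute logarithmic Weil height. Every complex cubic polynomial is conjugate to one of the form
$$f_{a,b}(z):=z^3-3a^2z+b,$$
whose critical points are $\pm a$. For $a,b\in\Qbar$ and $f=f_{a,b}$, the \emph{canonical height} \cite{CS} and the \emph{critical height} are
$$\hhat_f(z):=\lim_{n\to\infty}\frac{h(f^n(z))}{3^n}\qquad\text{and}\qquad \hhat_{\crit}(f):=\hhat_f(a)+\hhat_f(-a).$$

\begin{theorem}[{\cite[Theorem 1.2]{GY}}]\label{precise}
For an irreducible curve $C\subset\C^2$, the following three conditions are equivalent.
\begin{itemize}
\item[(1)] The map $f_{a,b}$ is PCF for infinitely many $(a,b)\in C$.
\item[(2)] Either $C$ is the line $b=0$, or it is an irreducible component of one of the curves
\begin{itemize}
\item[(i)] $f^n_{a,b}(a)=f^m_{a,b}(a)$, where $n>m\ge0$;
\item[(ii)] $f^n_{a,b}(-a)=f^m_{a,b}(-a)$, where $n>m\ge0$;
\item[(iii)] $f^n_{a,b}(a)=f^m_{a,b}(-a)$, where $n,m\ge0$.
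\end{itemize}
\item[(3)] The curve $C$ is defined over $\Qbar$ and contains distinct algebraic points $t_k=(a_k,b_k)$, $k\ge1$, such that $\hhat_{\crit}(f_{a_k,b_k})\to0$.
\end{itemize}
\end{theorem}

The line $b=0$ is the relation $f_{a,b}(-a)=-f_{a,b}(a)$, which comes from the symmetry $z\mapsto-z$.

The hard implication is (3)$\Rightarrow$(2). All earlier proofs known to us begin with the arithmetic equidistribution of small points. In \cite{GY,FG}, this requires the construction of continuous semi-positive adelic metrics, to which a theorem such as Yuan's \cite{Yuan} applies; in \cite{JX}, the theory of Yuan and Zhang \cite{YZ} is used instead. The proofs in \cite{GY,FG} go on to use bifurcation measures, McMullen's universality theorem \cite{McMullen}, and the Medvedev-Scanlon classification of invariant curves \cite{MS}, and they end with an analysis of commuting polynomials. None of these is needed below. Our main tool is instead a finiteness property at the branches at infinity, which we derive from the estimate of a determinant (see Corollary~\ref{compact}).

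\begin{theorem}\label{jets}
Let $C$ and $t_k$ be as in condition~\textup{(3)}, with $C$ defined over a number field $K$. Let $P$ be a $K$-rational branch of $C$ at infinity, with uniformizer $u\in K(C)$. For any $A>0$ and $j\ge1$, the functions $\phi\in K(C)$ which are regular at $P$ and satisfy
$$\limsup_{k\to\infty}h(\phi(t_k))\le A$$
fall into finitely many classes modulo $u^j$.
\end{theorem}

Several ideas in the proof come from earlier work. Lemma~\ref{determinant} is a weak form of Zhang's inequality \cite[Theorem~1.10]{Zhang}, which we prove directly by interpolation (compare \cite{AD}). The way we pass to the limit in it is modelled on the variational argument of Szpiro, Ullmo and Zhang \cite{SUZ}, as adapted to families in \cite{Kuhne,Gauthier,YZ}. A finiteness statement for the first few coefficients of a non-escaping critical orbit was obtained by direct computation in \cite[Lemma~3.4]{GY}. The $3$-adic arithmetic of cubic polynomials was exploited by Silverman \cite{Silverman}, and the $3$-adic size of multipliers enters the proof of \cite[Theorem~B]{FG}. The plan of comparing the B\"ottcher coordinates of the two critical orbits is due to Baker and DeMarco \cite{BD13}. Lemma~\ref{dependent} is Mahler's method \cite{Mahler} over a function field, and it replaces the algebraization steps of \cite{BD13,GY,FG}; see \cite{Nguyen,Xie} for related results on B\"ottcher coordinates. Lemma~\ref{degree one} is an easy special case of the theory of invariant curves \cite{MS}, and its proof is a ramification argument of a kind familiar from the study of semiconjugacies \cite{Pakovich}.

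\medskip

\noindent{\bf Outline of the article}. Section~\ref{dynamics} contains basic estimates for critical orbits. In Section~\ref{small points} we bound the leading coefficients of a function at infinity in terms of its heights at the points $t_k$; see Theorem~\ref{leading}. Since $f_{a,b}'$ is divisible by $3$, this forces the two critical points to escape along a common branch, unless one of them is preperiodic on all of $C$; see Theorem~\ref{common}. In Section~\ref{relation section} we work on that one branch and show that the two critical orbits meet; see Theorem~\ref{relation}. Section~\ref{main proof} assembles the proof.

\section{Dynamics of cubic polynomials}\label{dynamics}

The results of this section are known (see \cite{Ingram}, \cite[Section~2]{GY} and \cite{DeMarco}), but their proofs are short and we include them. Throughout, we write $f=f_{a,b}$.

\subsection{Escape-rate function}
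Let $a,b$ lie in a field of characteristic zero, equipped with an absolute value whose restriction to $\Q$ is trivial, or the usual one, or $p$-adic with $|p|=1/p$. Put $\kappa:=1$ if $|2|=1$, and $\kappa:=4$ otherwise. With $\log^+x:=\log\max\{1,x\}$, let
$$\rho:=\max\{1,|a|,|b|^{1/3}\}\qquad\text{and}\qquad G(z):=\lim_{n\to\infty}\frac{\log^+|f^n(z)|}{3^n}.$$
The limit exists because $\log^+|f(z)|-3\log^+|z|$ is bounded. We have $G\ge0$ and $G\circ f=3G$.

\begin{lemma}\label{escape}
For every $z$ we have $\log^+|z|\le G(z)+\log(\kappa\rho)$. Moreover,
$$\log^+(\rho/\kappa)\le G(a)+G(-a).$$
\end{lemma}

\begin{proof}
If $|z|>\kappa\rho$, the triangle inequality gives $|f(z)|\ge|z|^3/\kappa$, so that $|f(z)|/\kappa\ge(|z|/\kappa)^3>\rho$. By iteration,
$$G(z)\ge\log(|z|/\kappa)\qquad\text{whenever }|z|>\kappa\rho,$$
and the first assertion follows. For the second we may assume that $\rho>\kappa$. Since $4a^3=f(-a)-f(a)$ and $2b=f(-a)+f(a)$, for one choice of sign we have $|f(\pm a)|\ge\rho^3/\kappa>\kappa\rho$. Then $3G(\pm a)\ge\log(\rho^3/\kappa^2)\ge3\log(\rho/\kappa)$.
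\end{proof}

\begin{cor}\label{algebraic}
If $(a,b)\in\C^2$ and $f_{a,b}$ is PCF, then $a,b\in\Qbar$.
\end{cor}

\begin{proof}
Otherwise $\Q(a,b)$ has an absolute value, trivial on $\Q$, for which $\rho>1=\kappa$. By Lemma~\ref{escape}, one of the critical orbits is unbounded.
\end{proof}

\subsection{Poles of the critical orbits}
Let $C\subset\C^2$ be an irreducible curve. We use the same letter for its smooth projective model, and we regard $a$, $b$ and
$$c_n^\pm:=f^n(\pm a)$$
as rational functions on it. The degree of a function is its number of poles, counted with multiplicity. A point $P\in C$ defines an absolute value $|\phi|_P:=\exp(-\ord_P\phi)$ on the function field, for which $\kappa=1$; let $\rho_P$ be the corresponding value of $\rho$. Put
$$S:=\{P\in C:\rho_P>1\}\qquad\text{and}\qquad S_0^\pm:=\{P\in S:|c_n^\pm|_P\to\infty\}.$$
Thus $S$ is the set of branches at infinity. It is finite and nonempty, and it contains all the poles of the $c_n^\pm$.

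\begin{lemma}\label{poles}
We have $S=S_0^+\cup S_0^-$ and $\deg c_n^\pm=O(3^n)$. In addition:
\begin{itemize}
\item[(a)] if $P\in S_0^\pm$ and $n$ is large, then $|c_n^\pm|_P>\rho_P$, and $c_{n+1}^\pm$ has the same leading term at $P$ as $(c_n^\pm)^3$;
\item[(b)] if $P\in S\setminus S_0^\pm$, then $a$ has a pole at $P$, and for every $n$ the function $\pm c_n^\pm/a$ takes the value $1$ or $-2$ at $P$.
\end{itemize}
\end{lemma}

\begin{proof}
The first claim follows from Lemma~\ref{escape}, and the second from the bound $|c_n^\pm|_P\le\rho_P^{3^n}$. If $|z|_P>\rho_P$, then $|f(z)-z^3|_P<|z|_P^3$. This gives (a), and it shows that in case (b) we have $|c_n^\pm|_P\le\rho_P$ for all $n$. By symmetry, consider the sign $+$. Then $|b-2a^3|_P=|c_1^+|_P<\rho_P^3$, which forces $|a|_P=\rho_P$. Now divide the identity
$$c_{n+1}^+-c_1^+=(c_n^+-a)^2(c_n^++2a)$$
by $a^3$ and evaluate at $P$.
\end{proof}

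\begin{prop}\label{infinitely many}
If $S_0^+\ne\emptyset$, then $a(t)$ is preperiodic under $f_{a(t),b(t)}$ for infinitely many $t\in C\setminus S$.
\end{prop}

\begin{proof}
Otherwise these parameters, together with $S$, form a finite set $T$. For $n\ge2$, the function $\phi_n=(c_n^+-c_0^+)/(c_1^+-c_0^+)$ takes the values $0,1,\infty$ only on $T$, and $\deg\phi_n\to\infty$ since $S_0^+\neq\emptyset$. This contradicts the Riemann-Hurwitz formula, which gives
$$2\operatorname{genus}(C)-2\ge-2\deg\phi_n+(3\deg\phi_n-\#T)$$
whenever $\phi_n$ is nonconstant.
\end{proof}

\section{Small points and leading coefficients}\label{small points}

In this section and the next two, we assume that \emph{$C$ satisfies condition \textup{(3)} of Theorem~\ref{precise} and that $S_0^+\ne\emptyset$}. We lift the points $t_k$ to the smooth model, and we fix a number field $K$ over which $C$ and all the points of $S$ are defined.

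\subsection{Height functions}
For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual or the $p$-adic absolute value of $\Q$, and let $n_v:=[L_v:\Q_v]/[L:\Q]$. We write $\kappa_v,\rho_v,G_v$ for the quantities of Section~\ref{dynamics}. If $a,b,z\in L$, then
$$h(z)=\sum_vn_v\log^+|z|_v,\qquad\text{and hence}\qquad\hhat_f(z)=\sum_vn_vG_v(z).$$
Northcott's theorem says that $L$ has only finitely many elements of height below any given bound.

For $\phi\in\Qbar(C)$, define
$$H(\phi):=\limsup_{k\to\infty}h(\phi(t_k)).$$
The usual inequalities for $h$ give $H(1/\phi)=H(\phi)$ and
$$H(\phi\psi)\le H(\phi)+H(\psi),\qquad H(\phi\pm\psi)\le H(\phi)+H(\psi)+\log2.$$
By Lemma~\ref{escape}, at any algebraic parameter and any place we have
$$\log^+|f^n(\pm a)|_v\le(3^n+1)\bigl(G_v(a)+G_v(-a)\bigr)+2\log\kappa_v.$$
Apply this at $t_k$, sum over $v$, and let $k\to\infty$ with $n$ fixed. The result is a bound independent of $n$:
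\begin{equation}\label{bounded}
H(c_n^\pm)\le B:=8\log2\qquad\text{for all }n\ge0.
\end{equation}
Since $a=c_0^+$ and $2b=c_1^++c_1^-$, it follows also that $H$ is finite on $\Qbar(C)$.

For nonzero functions $\phi,\psi$ and a point $P$, let
$$(\phi,\psi)_P:=\bigl(\phi^{-\ord_P\psi}\,\psi^{\ord_P\phi}\bigr)(P).$$
This nonzero number (a tame symbol, up to sign) is multiplicative in each argument and depends only on the leading terms of $\phi$ and $\psi$ at $P$. Fix $n_0$ such that Lemma~\ref{poles}(a) holds for all $P\in S_0^+$ and $n\ge n_0$, and put
$$\gamma_P:=-\ord_Pc_{n_0}^+,\qquad\gamma:=\sum_{P\in S_0^+}\gamma_P>0,\qquad\Lambda(\phi):=\prod_{P\in S_0^+}(\phi,c_{n_0}^+)_P.$$
Then $\Lambda:K(C)^*\to K^*$ is a homomorphism. If $\phi(P)\ne0,\infty$, the factor at $P$ is just $\phi(P)^{\gamma_P}$.

\begin{theorem}\label{leading}
For every $\phi\in K(C)^*$, we have $h(\Lambda(\phi))\le\gamma H(\phi)$.
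\end{theorem}

\subsection{Proof of Theorem \ref{leading}}
The next lemma involves no dynamics.

\begin{lemma}\label{determinant}
For nonconstant $\phi,\psi\in\Qbar(C)$ and any integer $s\ge1$,
$$h\Bigl(\prod_{\psi(P)=\infty}(\phi,\psi)_P\Bigr)\le(\deg\psi+s\deg\phi)\Bigl(H(\phi)+\frac{H(\psi)}s\Bigr).$$
\end{lemma}

\begin{proof}
Let $R(x,y)=\sum_{j=0}^NR_j(x)y^j$ be an irreducible polynomial over $\Qbar$ with $R(\psi,\phi)=0$, of degree $M$ in $x$ and $N$ in $y$. If $\delta:=[\Qbar(C):\Qbar(\psi,\phi)]$, then $\deg\psi=\delta N$ and $\deg\phi=\delta M$. Let $\lambda_0$ and $\lambda_N$ be the leading coefficients of the nonzero polynomials $R_0$ and $R_N$.

The norm of $\phi$ from $\Qbar(C)$ to $\Qbar(\psi)$ is $\pm(R_0(\psi)/R_N(\psi))^\delta$. It is also the product of all the Puiseux expansions of $\phi$ at $\psi=\infty$. A pole $P$ of $\psi$ of order $e$ contributes $e$ expansions, one for each choice of $\psi^{-1/e}$, and their product has leading coefficient $\pm(\phi,\psi)_P$. Therefore
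\begin{equation}\label{norm}
\prod_{\psi(P)=\infty}(\phi,\psi)_P=\pm(\lambda_0/\lambda_N)^\delta.
\end{equation}

For $I,J\ge1$, let $V$ be the space of polynomials of degree less than $I+M$ in $x$ and less than $J+N$ in $y$. The kernel of the substitution $(x,y)\mapsto(\psi,\phi)$ on $V$ has the basis $x^iy^jR$, with $0\le i<I$ and $0\le j<J$. So the image has dimension $r=IN+JM+MN$. A nonzero function has finitely many zeros, so we can choose a set $T$ of $r$ points $t_k$, with indices as large as we please, such that no nonzero function in the image vanishes on all of $T$.

Consider two matrices with columns indexed by the monomials of $V$. The $IJ$ rows of $\mathcal R$ list the coefficients of the polynomials $x^iy^jR$. The $r$ rows of $\mathcal E$ list the values of the monomials at $(\psi(t),\phi(t))$ for $t\in T$. The rows of $\mathcal R$ form a basis of the kernel of $\mathcal E$. By the duality of Pl\"ucker coordinates, the maximal minors of $\mathcal R$ equal the complementary minors of $\mathcal E$, up to signs and a common nonzero factor.

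Let $\mu$ be the leading monomial of $R_0(x)$. It is the first monomial of $R$ when monomials are sorted by increasing degree in $y$ and then by decreasing degree in $x$. Hence the minor of $\mathcal R$ on the columns $x^iy^j\mu$ is triangular and equals $\pm\lambda_0^{IJ}$. Sorting by decreasing degree in $y$ instead, we find a minor equal to $\pm\lambda_N^{IJ}$. Thus
$$(\lambda_0/\lambda_N)^{IJ}=\pm\Delta/\Delta'$$
for two maximal minors $\Delta,\Delta'$ of $\mathcal E$. By the product formula, the height of this number is $\sum_vn_v\log\max\{|\Delta|_v,|\Delta'|_v\}$. Each minor is a signed sum of $r!$ products of one entry from each row, so
$$IJ\,h(\lambda_0/\lambda_N)\le\log r!+\sum_{t\in T}\bigl((I+M)h(\psi(t))+(J+N)h(\phi(t))\bigr).$$
Letting the indices of the points of $T$ tend to infinity, we obtain
$$IJ\,h(\lambda_0/\lambda_N)\le\log r!+r\bigl((I+M)H(\psi)+(J+N)H(\phi)\bigr).$$
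Now take $J=sI$, divide by $sI^2$ and let $I\to\infty$. As $\log r!=O(I\log I)$, this gives $h(\lambda_0/\lambda_N)\le(N+sM)(H(\phi)+H(\psi)/s)$. It remains to multiply by $\delta$ and use \eqref{norm}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{leading}]
If $\phi$ is constant, then $\Lambda(\phi)=\phi^\gamma$ and equality holds. Otherwise apply Lemma~\ref{determinant} with $\psi=c^+_{n_0+i}$. By Lemma~\ref{poles}, the leading term of $\psi$ at a point of $S_0^+$ is that of $(c_{n_0}^+)^{3^i}$, while at any other point of $S$ it is that of $a$ or of $-2a$. Using \eqref{bounded}, we get
$$3^ih(\Lambda(\phi))-O(1)\le\bigl(3^i\gamma+O(1)+s\deg\phi\bigr)\bigl(H(\phi)+B/s\bigr),$$
with implied constants independent of $i$. Divide by $3^i$, let $i\to\infty$, and then let $s\to\infty$.
\end{proof}

\subsection{Two consequences}
The first is a compactness statement.

\begin{cor}\label{compact}
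Let $P\in S_0^+$, let $u\in K(C)$ be a uniformizer at $P$, and let $A>0$. As $\phi$ ranges over the functions in $K(C)$ which are regular at $P$ and satisfy $H(\phi)\le A$, each Taylor coefficient of $\phi$ with respect to $u$ takes finitely many values. In particular, every sequence of such functions has a subsequence which converges in $K[[u]]$ with respect to $|\cdot|_P$.
\end{cor}

\begin{proof}
To $\phi$ we attach the nonzero polynomial
$$F_\phi(x):=\prod_{\substack{Q\in S_0^+\\ \phi(Q)=\infty}}(-\phi,c_{n_0}^+)_Q\cdot\prod_{\substack{Q\in S_0^+\\ \phi(Q)\ne\infty}}(x-\phi(Q))^{\gamma_Q}\in K[x],$$
of degree at most $\gamma$. For $j=0,1,\dots,\gamma$, the value $F_\phi(j)$ is either $0$ or $\Lambda(j-\phi)$. By Theorem~\ref{leading}, its height is at most $\gamma(A+\log(2\gamma))$. Northcott's theorem leaves finitely many possibilities for these $\gamma+1$ values, hence for $F_\phi$, and hence for its root $\phi(P)$. It follows that $H$ is also bounded on the functions $(\phi-\phi(P))/u$, and induction takes care of the higher coefficients. The last assertion follows by a diagonal argument.
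\end{proof}

Since $S=S_0^+\cup S_0^-$, and since we may enlarge $K$ and exchange the two critical points, this proves Theorem~\ref{jets}.

The second consequence is a $3$-adic integrality statement. For $\alpha\in K^*$, let
$$\nu(\alpha):=\sum_{v\mid3}n_v\log|\alpha|_v.$$
Then $\nu$ is a homomorphism, $\nu(\alpha)\le h(\alpha)$, $\nu(2)=0$ and $\nu(3)=-\log3$.

\begin{cor}\label{integral}
If $\phi\in K(C)^*$ lies in $\Z[a,b]$, then $\nu(\Lambda(\phi))\le0$.
\end{cor}

\begin{proof}
Write $\phi=\sum_{i+3j\le D}q_{ij}a^ib^j$ with $q_{ij}\in\Z$. Choose an integer $e$ with $3^e\ge16^D\sum|q_{ij}|$, and let $\alpha:=4^D/3^e$. At any algebraic parameter we have $|\alpha\phi|_v\le3^e\rho_v^D$ if $v\mid3$, and $|\alpha\phi|_v\le(\rho_v/\kappa_v)^D$ at all other places. By Lemma~\ref{escape},
$$h(\alpha\phi(t_k))\le e\log3+D\,\hhat_{\crit}(f_{a_k,b_k}),$$
so $H(\alpha\phi)\le e\log3$. Theorem~\ref{leading} now gives
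$$\gamma e\log3+\nu(\Lambda(\phi))=\nu(\Lambda(\alpha\phi))\le h(\Lambda(\alpha\phi))\le\gamma e\log3,$$
which is the claim.
\end{proof}

\section{A common pole of the critical orbits}

In this section we find a branch at infinity along which both critical points escape. The idea is that a bounded infinite orbit must accumulate, by Corollary~\ref{compact}. Derivatives of iterates are then approximated by difference quotients on which $H$ is bounded, and this is incompatible with their divisibility by high powers of $3$.

\begin{theorem}\label{common}
If the functions $c_n^-$, $n\ge0$, are pairwise distinct, then $S_0^+\cap S_0^-\ne\emptyset$.
\end{theorem}

\begin{proof}
Suppose that $S_0^+\cap S_0^-=\emptyset$, and write $y_n:=c_n^-$. By Lemma~\ref{poles}(b), we have $a\ne0$, and the functions $y_n/a$ are regular at every $P\in S_0^+$. They satisfy $H(y_n/a)\le2B$ by \eqref{bounded}. Corollary~\ref{compact} provides an infinite set $\mathcal N$ of indices along which, for every $P\in S_0^+$, the sequence $y_n$ converges to some $\xi_P$ in the completion of $K(C)$ at $P$. As the $y_n$ are distinct, we may assume that $y_n\ne\xi_P$ for all $n\in\mathcal N$ and $P\in S_0^+$.

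Fix $\ell\ge1$, and let $g:=f^\ell$. Let $e_P$ be the multiplicity of $\xi_P$ as a root of $g(z)-g(\xi_P)$. Since $a\neq0$, all local degrees of $f$ at finite points are $1$ or $2$, so $e_P$ is a power of $2$ (possibly $1$). For distinct $i,j\in\mathcal N$, put
$$\theta_{ij}:=g'(y_i)\cdot\frac{y_i-y_j}{y_{i+\ell}-y_{j+\ell}}\in K(C).$$
In the completion at $P$, with limits taken along $\mathcal N$, we have
$$\lim_{i\to\infty}\lim_{j\to\infty}\theta_{ij}=\lim_{z\to\xi_P}\frac{g'(z)(z-\xi_P)}{g(z)-g(\xi_P)}=e_P.$$
So we can choose $i$ and $j$ such that $\theta_{ij}(P)=e_P$ for all $P\in S_0^+$. Then $\Lambda(\theta_{ij})$ is a power of $2$, and $\nu(\Lambda(\theta_{ij}))=0$.

On the other hand, $f'(z)=3(z^2-a^2)$, so $g'(y_i)\in3^\ell\Z[a,b]$ by the chain rule. Corollary~\ref{integral} gives $\nu(\Lambda(g'(y_i)))\le-\gamma\ell\log3$. By \eqref{bounded}, the value of $H$ on the second factor of $\theta_{ij}$ is at most $4B+2\log2$. Applying Theorem~\ref{leading} to that factor, we conclude that
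$$0=\nu(\Lambda(\theta_{ij}))\le-\gamma\ell\log3+\gamma(4B+2\log2).$$
This is false for large $\ell$.
\end{proof}

\section{An orbit relation between the critical points}\label{relation section}

We now show that one common branch is enough to make the critical orbits meet.

\begin{theorem}\label{relation}
Suppose that $S_0^+\cap S_0^-\neq\emptyset$, and that neither $a$ nor $b$ vanishes identically on $C$. Then $c_n^+=c_m^-$ for some $n,m\ge0$.
\end{theorem}

We keep these hypotheses throughout the section. Fix $P\in S_0^+\cap S_0^-$, write $|\cdot|=|\cdot|_P$ and $\rho=\rho_P$, and let $\Omega$ be a complete, algebraically closed valued extension of $\Qbar(C)$. Its absolute value is trivial on $\Qbar$.

\subsection{B\"ottcher coordinate}
We only need the inverse of the B\"ottcher coordinate, and only over $\Omega$.

\begin{lemma}\label{Bottcher}
There is a series
$$\Psi(W)=W+\frac{a^2}{W}-\frac{b}{3W^2}+\cdots$$
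with coefficients in $\Q[a,b]$ such that $\Psi(W^3)=f(\Psi(W))$. It converges on $U:=\{w\in\Omega:|w|>\rho\}$, satisfies $|\Psi(w)-w|<\rho$ there, and maps $U$ onto $U$.
\end{lemma}

\begin{proof}
Write $\Psi=\sum_{i\ge0}\alpha_iW^{1-i}$ with $\alpha_0=1$. Comparing the coefficients of $W^{3-i}$ turns the functional equation into the recursion
$$3\alpha_i=\alpha_{i/3}+3a^2\alpha_{i-2}-b\,\delta_{i,3}-\sum_{\substack{j+k+l=i\\ j,k,l<i}}\alpha_j\alpha_k\alpha_l\qquad(i\ge1),$$
where $\delta_{i,3}$ is the Kronecker symbol and terms with a negative or fractional index are zero. Hence $\alpha_1=0$, $\alpha_2=a^2$, $\alpha_3=-b/3$, and $|\alpha_i|\le\rho^i$ by induction. This gives the convergence and the estimate. For $z\in U$, the map $w\mapsto z+w-\Psi(w)$ sends the disc $|w-z|\le\rho$ into itself, with Lipschitz constant at most $(\rho/|z|)^2<1$. Its fixed point satisfies $\Psi(w)=z$.
\end{proof}

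\begin{lemma}\label{root of unity}
There are integers $n,m\ge0$, positive integers $p,q$ prime to $3$, a root of unity $\zeta$ of order prime to $3$, and $w\in\Omega$ with $w^p,w^q\in U$, such that
$$c_n^+=\Psi(w^p)\qquad\text{and}\qquad c_m^-=\Psi(\zeta w^q).$$
\end{lemma}

\begin{proof}
By Lemma~\ref{poles}(a), we can choose $n$ and $m$ such that $c_n^+$ and $c_m^-$ lie in $U$ and their poles at $P$ have orders $3^sp$ and $3^sq$, with the same $s$ and with $p,q$ prime to $3$. Write $c_n^+=\Psi(w_+)$ and $c_m^-=\Psi(w_-)$ with $w_\pm\in U$, and let $\eta:=w_-^p/w_+^q$. Then $|\eta|=1$. The functions
$$\phi_i:=\frac{(c^-_{m+i})^p}{(c^+_{n+i})^q}=\frac{\Psi(w_-^{3^i})^p}{\Psi(w_+^{3^i})^q}$$
are regular at $P$, and $H(\phi_i)\le(p+q)B$. By Corollary~\ref{compact}, they have a convergent subsequence. Since $|\phi_i-\eta^{3^i}|\to0$ by Lemma~\ref{Bottcher}, the same is true of the powers $\eta^{3^i}$. Therefore
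$$\inf_{N\ge1}|\eta^N-1|=0.$$
Distinct roots of unity are at distance $1$ from each other, so $|\eta-\omega|=1$ for all roots of unity $\omega$ with at most one exception. Thus $|\eta^N-1|=\prod_{\omega^N=1}|\eta-\omega|$ takes at most two values as $N$ varies. The infimum is therefore attained, and $\eta$ is a root of unity.

Increasing both $n$ and $m$ by $1$ and cubing $w_\pm$ replaces $\eta$ by $\eta^3$, so we may assume that the order of $\eta$ is prime to $3$. Choose $w$ with $w^p=w_+$ and put $\zeta:=w_-/w^q$. Then $\zeta^p=\eta$, so $\zeta$ is a root of unity of order prime to $3$.
\end{proof}

Choose $\ell\ge1$ such that $d:=3^\ell$ satisfies $\zeta^d=\zeta$, and let $g:=f^\ell$. The Laurent series
$$X(W):=\Psi(W^p)\qquad\text{and}\qquad Y(W):=\Psi(\zeta W^q)$$
have coefficients in $\Qbar(C)$, converge for $|W|\ge|w|$, and satisfy
\begin{equation}\label{functional}
X(W^d)=g(X(W)),\qquad Y(W^d)=g(Y(W)).
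\end{equation}

\begin{lemma}\label{dependent}
The series $X$ and $Y$ are algebraically dependent over $\Qbar(C)$.
\end{lemma}

\begin{proof}
Polynomials $R(x,y)$ over $\Qbar(C)$ of degree at most $L$ in each variable form a space of dimension $(L+1)^2$, and the exponents of $W$ in $R(X,Y)$ are at most $(p+q)L$. So there is an $R\ne0$ for which the coefficients of the $L^2$ highest possible powers of $W$ vanish. Suppose that $R(X,Y)\ne0$. Its leading term is then $\lambda W^{-e}$, with $\lambda\neq0$ and $e\ge L^2-(p+q)L$.

By \eqref{functional}, the value of $R(X,Y)$ at $W=w^{d^i}$ is the rational function
$$\theta_i:=R(c^+_{n+\ell i},c^-_{m+\ell i})\in\Qbar(C).$$
For large $i$ the leading term dominates, so $\theta_i\ne0$ and
$$\ord_P\theta_i=e\,d^i\log|w|-\log|\lambda|.$$
By Lemma~\ref{poles}, we also have $\deg\theta_i\le ALd^i+O(1)$ as $i\to\infty$, with $A$ independent of $L$ and $R$. Since $\ord_P\theta_i\le\deg\theta_i$, it follows that
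$$\bigl(L^2-(p+q)L\bigr)\log|w|\le AL.$$
This fails for large $L$, because $|w|>1$. For such $L$ we must have $R(X,Y)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{relation}}
By Lemma~\ref{dependent}, the subfield $E:=\Omega(X,Y)$ of $\Omega((W^{-1}))$ is the function field of a smooth projective curve $Z$ over $\Omega$.

\begin{lemma}\label{degree one}
The maps $X,Y:Z\to\bP^1$ have degree $1$.
\end{lemma}

\begin{proof}
We treat $X$; the argument for $Y$ is the same. By \eqref{functional}, the substitution $\sigma:W\mapsto W^d$ maps $E$ into itself. It therefore defines a nonconstant morphism $\Sigma:Z\to Z$ with $X\circ\Sigma=g\circ X$.

As $p$ is prime to $d$, the leading exponents of $1,X,\dots,X^{d-1}$ are distinct modulo $d$. These series are thus linearly independent over $\Omega((W^{-d}))$, which contains $\sigma E$. Hence the polynomial $g(x)-\sigma X$, which has degree $d$ and has $X$ as a root, is irreducible over $\sigma E$. Equivalently, $g(x)-X$ is irreducible over $E$. So the curve
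$$\Gamma:=\{(z,x)\in Z\times\bP^1:X(z)=g(x)\}$$
is irreducible, and the nonconstant morphism $(\Sigma,X):Z\to\Gamma$ is surjective.

Let $\mathcal B\subset\Omega$ be the finite set of branch values of $X$ other than $\infty$. We claim that if $\beta\in\mathcal B$, then every simple root $x$ of $g(x)=\beta$ lies in $\mathcal B$. Indeed, take a ramification point $z$ of $X$ above $\beta$, and take $z'\in Z$ with $\Sigma(z')=z$ and $X(z')=x$. Then $g\circ X=X\circ\Sigma$ is ramified at $z'$, while $g$ is unramified at $x$. So $X$ is ramified at $z'$, as claimed.

Since $a\neq0$, every point of $\Omega$ has a simple preimage under $f$, and hence under each iterate of $f$. The claim then gives $g(\mathcal B)\supset\mathcal B$, so $g$ permutes $\mathcal B$. Suppose that there is some $\beta\in\mathcal B$. It is periodic, so it is not a critical value of $f$, because both critical points escape at $P$. Thus $\beta$ has three simple preimages under $f$, and so at least three under $g$. They all lie in $\mathcal B$, which contradicts the injectivity of $g$ on $\mathcal B$.

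Therefore $X$ is branched at most over $\infty$. The Riemann-Hurwitz formula gives $-2\le-2\deg X+(\deg X-1)$, so $\deg X=1$.
\end{proof}

By Lemma~\ref{degree one}, $Y$ is a M\"obius function of $X$. Both series have a pole at $W=\infty$, so this function is affine. Comparing leading terms, we find that $p=q$ and that $Y-\zeta X$ is constant. The coefficient of $W^{-2p}$ in $Y-\zeta X$ is $(\zeta-\zeta^{-2})b/3$. Since $b\ne0$, we get $\zeta^3=1$, and so $\zeta=1$ because its order is prime to $3$. Lemma~\ref{root of unity} now reads $c_n^+=\Psi(w^p)=c_m^-$, which proves Theorem~\ref{relation}.\qed

\section{Proof of the main theorem}\label{main proof}

\begin{proof}[Proof of Theorem~\ref{precise}]
The involution $(a,b)\mapsto(-a,b)$ preserves each of the three conditions and exchanges the critical points. By Lemma~\ref{poles}, we may therefore assume that $S_0^+\ne\emptyset$. None of the equations (i)--(iii) holds on all of $\C^2$, since $f^n_{a,0}(a)=-f^n_{a,0}(-a)$ has degree $3^n$ in $a$. So $C$ is a component of one of these curves exactly when its equation holds identically on $C$.

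(1)$\Rightarrow$(3). By Corollary~\ref{algebraic}, the curve $C$ has infinitely many algebraic PCF points, so it is defined over $\Qbar$. These points have critical height $0$.

(3)$\Rightarrow$(2). If $b$ vanishes on $C$, there is nothing to prove. If $a$ vanishes on $C$, then (iii) holds with $n=m=0$. If two of the functions $c_n^-$ coincide, then (ii) holds. In the remaining case, Theorem~\ref{common} gives $S_0^+\cap S_0^-\ne\emptyset$, and Theorem~\ref{relation} gives (iii).

(2)$\Rightarrow$(1). Case (i) does not occur, since $S_0^+\neq\emptyset$. In cases (ii) and (iii), the point $-a$ is preperiodic at every parameter of $C$ at which $a$ is. The same holds on the line $b=0$, where $f$ is odd. By Proposition~\ref{infinitely many}, there are infinitely many such parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{DAO}]
The map from the $(a,b)$-plane to the moduli space is finite and surjective, so we may work in $\C^2$. For points the statement is the definition of a PCF map, and for curves it is Theorem~\ref{precise}. It remains to see that PCF points are Zariski dense in $\C^2$. The line $a=0$ has $S_0^+\neq\emptyset$, so it meets each curve (i) in a finite set. By Proposition~\ref{infinitely many}, it meets their union in an infinite set. Hence the curves (i) have infinitely many distinct components in all, and each of these contains infinitely many PCF points by Theorem~\ref{precise}.
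\end{proof}

\end{document}
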